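\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\init}{\mathrm{in}}
\newcommand{\R}{\mathbb{R}}

\title{A logarithmic entropy for the singular limit\\ of a dietary diversity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brocchieri, Corrias, Dietert and Kim that derives a starvation driven cross-diffusion system as a fast reaction limit. Taking logarithms of the conversion fluxes leads to an entropy built from convex functions of one variable. With this entropy, convergence requires neither maximal regularity nor interpolation. One energy estimate then bounds the limit in all dimensions at once. The original bounds on the derivatives of the second species can fail at the initial time for rough data, and we prove them for exactly those data for which they hold.
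\end{abstract}

\section{Introduction}
\subsection{Problem setting}
Let $\Omega\subset\R^N$, $N\ge1$, be a smooth bounded domain with outward normal $\sigma$. In the model of \cite{BCDK}, a species of density $u=u_a+u_b$ switches quickly between two diets and shares the second one with a competitor of density $v$. On $(0,+\infty)\times\Omega$ the densities solve
\begin{equation}\label{meso}
\begin{cases}
\pa_tu_a^\e=d_a\Delta u_a^\e+f_a(u_a^\e)+\e^{-1}Q(u_a^\e,u_b^\e,v^\e),\\
\pa_tu_b^\e=d_b\Delta u_b^\e+f_b(u_b^\e,v^\e)-\e^{-1}Q(u_a^\e,u_b^\e,v^\e),\\
\pa_tv^\e=d_v\Delta v^\e+f_v(u_b^\e,v^\e),
\end{cases}
\end{equation}
with homogeneous Neumann conditions and nonnegative data $u_a^\init,u_b^\init,v^\init$ that do not depend on $\e$. The slow reactions are
\[
f_a=\eta_au_a\Big(1-\frac{u_a}a\Big),\quad
f_b=\eta_bu_b\Big(1-\frac{u_b+v}b\Big),\quad
f_v=\eta_vv\Big(1-\frac{u_b+v}b\Big),
\]
and all parameters are positive. The fast reaction is the difference of two conversion fluxes,
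\begin{equation}\label{Q}
Q=B-A,\qquad A:=u_a\,\psi\Big(\frac{u_a}a\Big),\qquad B:=u_b\,\phi\Big(\frac{u_b+v}b\Big).
\end{equation}
We keep the hypotheses of \cite{BCDK}.
\begin{itemize}
\item[(H1)] The rates $\phi,\psi\in C^1([0,+\infty))$ have a positive lower bound, and their derivatives are nonnegative and bounded.
\item[(H2)] The data satisfy $u_a^\init,u_b^\init\in L^1(\Omega)$ and $v^\init\in L^\infty(\Omega)$, and have finite energy
\[
\mathcal E:=\int_\Omega\Big[\int_0^{u_a}z\,\psi\Big(\frac za\Big)dz+\int_0^{u_b}z\,\phi\Big(\frac{z+v}b\Big)dz\Big]dx.
\]
\end{itemize}
Dividing $\phi$, $\psi$ and $\e$ by the same constant does not change \eqref{meso}, so we assume that $\phi,\psi\ge1$. Finite energy implies $u_a^\init,u_b^\init\in L^2(\Omega)$, which is all that our estimates use of it.

The main theorem of \cite{BCDK} identifies the limit $\e\to0$ as a solution of
\begin{equation}\label{macro}
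\begin{cases}
\pa_tu=\Delta(d_au_a+d_bu_b)+f_a(u_a)+f_b(u_b,v),\\
\pa_tv=d_v\Delta v+f_v(u_b,v),
\end{cases}
\end{equation}
with zero flux at the boundary and data $u^\init:=u_a^\init+u_b^\init$ and $v^\init$, where
\begin{equation}\label{NL}
u_a+u_b=u,\qquad Q(u_a,u_b,v)=0.
\end{equation}

The proof in \cite{BCDK} differentiates $\mathcal E$, which amounts to using $A$ and $B$ as multipliers. Powers of the fluxes serve the same purpose in the work of Desvillettes and Trescases \cite{DT}, where the rates depend on $v$ only, and of Brocchieri and Corrias \cite{BC}, who treat a related system with power law rates and regular data. The evolution of $\mathcal E$ contains terms of size $u_b|\nabla v|^2$. They are controlled through an $L^4$ bound on $\nabla v^\e$, which in turn requires an $L^2$ bound on $u_b^\e$, maximal regularity and the Gagliardo--Nirenberg inequality.

We use the multipliers $\log A$ and $\log B$, for which these terms do not occur. Logarithmic entropies are classical for reversible chemical reactions, and were applied to fast reaction limits in \cite{BPR,DDJ}. Our observation is that, for the rates in \eqref{Q}, the logarithm also separates the variables.

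We explain this just below. Section~\ref{sect main} states the theorem, Section~\ref{sect proof} proves it, and Section~\ref{sect discussion} compares the argument with the earlier ones.

\subsection{Derivation of the entropy}
Set $w:=u_b+v$ and
\[
\ell(s):=s\log s-s+1,\quad
\Psi(s):=\int_0^s\log\psi\Big(\frac za\Big)dz,\quad
\Phi(s):=\int_0^s\log\phi\Big(\frac zb\Big)dz.
\]
Then
\begin{equation}\label{split}
\log A=\ell'(u_a)+\Psi'(u_a),\qquad \log B=\ell'(u_b)+\Phi'(w).
\end{equation}
Each term depends on just one of $u_a$, $u_b$ and $w$. Moreover, along solutions of \eqref{meso}, the function $w$ solves a heat equation with the same fast term as $u_b$:
\begin{equation}\label{eq w}
\pa_tw=d_b\Delta w+(d_v-d_b)\Delta v+f_b+f_v-\e^{-1}Q.
\end{equation}
The fast reaction therefore dissipates the functional
\begin{equation}\label{H}
\mathcal H:=\int_\Omega\big[\ell(u_a)+\ell(u_b)+\Psi(u_a)+\Phi(w)\big]dx.
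\end{equation}
By (H1), the functions $\ell,\Psi,\Phi$ are continuous, convex, nonnegative and at most $C(1+s^2)$ on $[0,+\infty)$. In addition $\Psi',\Phi'\ge0$, and $\Phi''(s)=\phi'(s/b)/(b\,\phi(s/b))$ is bounded.

\section{Statement of the main result}\label{sect main}
We write $\Omega_T:=(0,T)\times\Omega$, and begin by solving \eqref{NL} as in \cite{BCDK,BC}. For nonnegative arguments, \eqref{Q} and (H1) give
\[
\alpha:=-\pa_{u_a}Q\ge1,\qquad \gamma:=\pa_vQ\ge0,\qquad \beta:=\pa_{u_b}Q=\phi(w/b)+\gamma\ge1+\gamma.
\]
Given $u,v\ge0$, the function $s\mapsto Q(u-s,s,v)$ is nonpositive at $0$, nonnegative at $u$, and has derivative $\alpha+\beta\ge1$. It thus has exactly one zero $u_b^*(u,v)$ in $[0,u]$, and
\begin{equation}\label{dist}
|u_b-u_b^*(u_a+u_b,v)|\le|Q(u_a,u_b,v)|\qquad\text{for all }u_a,u_b,v\ge0.
\end{equation}
By the implicit function theorem, $u_b^*\in C^1([0,+\infty)^2)$, with
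\[
\pa_uu_b^*=\frac{\alpha}{\alpha+\beta}\in[0,1],\qquad \pa_vu_b^*=-\frac{\gamma}{\alpha+\beta}\in[-1,0].
\]
Hence the function $M(u,v):=d_a(u-u_b^*)+d_bu_b^*$ under the Laplacian in \eqref{macro} is $C^1$ and Lipschitz, with
\begin{equation}\label{M}
\pa_uM\ge d:=\min\{d_a,d_b\},\qquad|\pa_vM|\le|d_a-d_b|.
\end{equation}

\begin{defn}\label{def}
A pair of nonnegative functions with $(u,v)\in L^2(\Omega_T)\times L^\infty(\Omega_T)$ for all $T>0$ is a \textbf{very weak solution} of \eqref{macro} if, with $u_a,u_b$ given by \eqref{NL},
\begin{align}
\int_0^\infty\!\!\int_\Omega\big[u\,\pa_t\xi+(d_au_a+d_bu_b)\Delta\xi+(f_a+f_b)\,\xi\big]+\int_\Omega u^\init\xi(0)&=0,\label{weak u}\\
\int_0^\infty\!\!\int_\Omega\big[v\,\pa_t\xi+d_vv\,\Delta\xi+f_v\,\xi\big]+\int_\Omega v^\init\xi(0)&=0,\label{weak v}
\end{align}
for every $\xi\in C_c^2([0,+\infty)\times\bar\Omega)$ such that $\nabla\xi\cdot\sigma=0$ on $\pa\Omega$.
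\end{defn}

As in \cite{BCDK}, the global strong solution of \eqref{meso} at fixed $\e$ is taken as given. By this we mean the nonnegative solution that is classical on $(0,+\infty)\times\bar\Omega$ and attains its data in $L^2(\Omega)$. We denote by $v_0(t):=e^{td_v\Delta}v^\init$ the Neumann heat flow of $v^\init$.

\begin{thm}\label{main}
Assume (H1) and (H2). Every sequence $\e\to0$ has a subsequence along which the strong solutions $(u_a^\e,u_b^\e,v^\e)$ of \eqref{meso} converge a.e.\ in $(0,+\infty)\times\Omega$ to a nonnegative limit $(u_a,u_b,v)$. With $u:=u_a+u_b$, the following holds for all $T>0$.
\begin{itemize}
\item[(i)] The relations \eqref{NL} hold a.e., and $(u,v)$ is a very weak solution of \eqref{macro}.
\item[(ii)] We have $u\in L^3(\Omega_T)$, $v\in L^\infty(\Omega_T)$ and $|\nabla u|,|\nabla v|\in L^2(\Omega_T)$.
\item[(iii)] For every $q\in[1,3]$, the function $y=v-v_0$ satisfies
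\begin{equation}\label{reg}
|\nabla y|\in L^{2q},\qquad \pa_ty,\ \pa_{x_ix_j}y\in L^q\quad(i,j=1,\dots,N)
\end{equation}
on $\Omega_T$. Consequently, $v$ itself satisfies \eqref{reg} on $(\tau,T)\times\Omega$ for every $\tau\in(0,T)$, and it does so on $\Omega_T$ if and only if $v_0$ does.
\end{itemize}
\end{thm}

\begin{remark}\label{rmk}
The exponent in \cite[Theorem~2.2]{BCDK} is $q=3$ for $N=1$, any $q<3$ for $N=2$, and $q=2+2/N$ for $N\ge3$. Since $q\le3$, Theorem~\ref{main} contains all the assertions made there, except that \eqref{reg} is claimed in \cite{BCDK} for $v$ on the whole of $\Omega_T$ under (H2) alone.

That claim needs a correction. If $v$ satisfies \eqref{reg} on $\Omega_T$ with $q\ge2$, then
\[
v\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))\subset C([0,T];H^1(\Omega)),
\]
and \eqref{weak v} forces $v^\init\in H^1(\Omega)$. However, (H2) allows $v^\init$ to be the indicator function of a small ball. Part (iii) proves the claim for every datum for which it is true, for instance when $v^\init\in W^{2,q}(\Omega)$ and $\nabla v^\init\cdot\sigma=0$.
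\end{remark}

\section{Proof of the main theorem}\label{sect proof}
Apart from maximum principles and basic functional analysis, we use the following two standard tools. The second one is needed only for part (iii).
\begin{itemize}
\item[(T1)] \emph{Aubin--Lions lemma} \cite[Corollary~4]{Simon}. Let $X\subset Y\subset Z$ be continuously embedded Banach spaces, the first embedding being compact. A family bounded in $L^1(0,T;X)$, with time derivatives bounded in $L^1(0,T;Z)$, is relatively compact in $L^1(0,T;Y)$.
\item[(T2)] \emph{Regularity for the heat equation.} For $g\in L^3(\Omega_T)$, the Neumann problem $\pa_ty-d_v\Delta y=g$, $y(0)=0$, has a solution with $\pa_ty\in L^3(\Omega_T)$ and $y\in L^3(0,T;W^{2,3}(\Omega))$, see \cite{DHP}. If $y$ is bounded, then $|\nabla y|\in L^6(\Omega_T)$, by the inequality $\|\nabla y\|_{L^6(\Omega)}^2\le C\|y\|_{L^\infty(\Omega)}\|y\|_{W^{2,3}(\Omega)}$ of \cite{Nirenberg}.
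\end{itemize}

\subsection{A priori estimates}
The positive constants $c,C,C_T$ below do not depend on $\e$, and we omit the superscript $\e$ in the proofs of this subsection. Differential identities are integrated over $(\tau,T)$, and we then let $\tau\to0$ using continuity in $L^2(\Omega)$.

\begin{lem}\label{lem v}
We have $0\le v^\e\le K:=\max\{\|v^\init\|_{L^\infty(\Omega)},b\}$ and $\|\nabla v^\e\|_{L^2(\Omega_T)}\le C_T$.
\end{lem}
\begin{proof}
Since $f_v\le0$ where $v\ge K$, testing the equation for $v$ with $(v-K)_+$ gives $v\le K$. Testing it with $v$ gives $d_v\int_{\Omega_T}|\nabla v|^2\le(\frac12+\eta_vT)K^2|\Omega|$.
\end{proof}

\begin{lem}\label{lem H}
For $i\in\{a,b\}$ and $T>0$,
\[
\int_{\Omega_T}(u_i^\e)^2\log_+u_i^\e+\int_{\Omega_T}|\nabla u_i^\e|
+\frac1{\sqrt\e}\int_{\Omega_T}|Q(u_a^\e,u_b^\e,v^\e)|\le C_T.
\]
\end{lem}
\begin{proof}
If $u^\init=0$, then $u_a=u_b=0$, because $\frac d{dt}\int_\Omega(u_a+u_b)\le C\int_\Omega(u_a+u_b)$. Otherwise, the strong maximum principle and Hopf's lemma make one of $u_a,u_b$ positive on $(0,+\infty)\times\bar\Omega$. The other then has a positive source, $A/\e$ or $B/\e$, and is positive too.

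We may therefore differentiate \eqref{H}. Using \eqref{meso}, \eqref{split} and \eqref{eq w}, and integrating by parts, we find
\begin{equation}\label{dH}
\frac{d\mathcal H}{dt}+\sum_{i=a,b}d_i\int_\Omega\frac{|\nabla u_i|^2}{u_i}
+\frac1\e\int_\Omega(B-A)\log\frac BA=\int_\Omega(D+R),
\end{equation}
where
\begin{align*}
D&=-d_a\Psi''(u_a)|\nabla u_a|^2-\Phi''(w)\big[d_b|\nabla w|^2+(d_v-d_b)\nabla w\cdot\nabla v\big],\\
R&=f_a\log u_a+f_b\log u_b+f_a\Psi'(u_a)+(f_b+f_v)\Phi'(w).
\end{align*}
The bracket in $D$ is at least $-\frac{(d_v-d_b)^2}{4d_b}|\nabla v|^2$. Since $\Psi''\ge0$ and $0\le\Phi''\le C$, we get $D\le C|\nabla v|^2$.

The last two terms of $R$ are nonpositive for $u_a\ge a$ and $w\ge b$ respectively, and are bounded otherwise. For the first two, we have $f_i\le-cu_i^2$ when $u_i\ge\max\{1,2a,2b\}$. Below this threshold $f_i\log u_i$ is bounded, since $v\le K$. Hence
\[
R\le C-c\sum_{i=a,b}u_i^2\log_+u_i.
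\]

We now integrate \eqref{dH} in time. The functional $\mathcal H$ is nonnegative, and it is finite and continuous on $L^2(\Omega)$. Since $(B-A)\log(B/A)\ge Q^2/(A+B)$, Lemma~\ref{lem v} yields
\[
\sum_{i=a,b}\int_{\Omega_T}\Big(u_i^2\log_+u_i+\frac{|\nabla u_i|^2}{u_i}\Big)+\frac1\e\int_{\Omega_T}\frac{Q^2}{A+B}\le C_T.
\]
The denominators $u_i$ and $A+B$ are at most $C(1+u_a^2+u_b^2)$, so the first term bounds them in $L^1(\Omega_T)$. The Cauchy--Schwarz inequality then gives the bounds on $\nabla u_i$ and $Q$.
\end{proof}

\subsection{End of the proof of the main result}
\begin{proof}[Proof of Theorem~\ref{main}]
We prove (i), (ii) and (iii) in turn. Set $u^\e:=u_a^\e+u_b^\e$ and $m^\e:=d_au_a^\e+d_bu_b^\e$, so that
\begin{equation}\label{sum}
\pa_tu^\e=\Delta m^\e+f_a(u_a^\e)+f_b(u_b^\e,v^\e).
\end{equation}

\noindent\textit{First step: convergence.}
By Lemmas~\ref{lem v} and~\ref{lem H}, the functions $u^\e,m^\e,v^\e$ are bounded in $L^1(0,T;W^{1,1}(\Omega))$, and the slow reactions are bounded in $L^1(\Omega_T)$. The equations then bound $\pa_tu^\e$ and $\pa_tv^\e$ in $L^1(0,T;C^1(\bar\Omega)')$. By (T1) and a diagonal extraction, $u^\e\to u$ and $v^\e\to v$ in $L^1(\Omega_T)$ for all $T$. Since $u_b^*$ is Lipschitz and $Q(u_a^\e,u_b^\e,v^\e)\to0$ in $L^1(\Omega_T)$, inequality \eqref{dist} gives
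\[
u_b^\e\to u_b:=u_b^*(u,v),\qquad u_a^\e\to u_a:=u-u_b\qquad\text{in }L^1(\Omega_T).
\]
This proves \eqref{NL}. After a further extraction, the convergence holds a.e.\ in $(0,+\infty)\times\Omega$.

The squares $(u_i^\e)^2$ are uniformly integrable by Lemma~\ref{lem H}, and $v^\e\le K$. By Vitali's theorem, all three densities converge in $L^2(\Omega_T)$. The slow reactions are quadratic polynomials, so they converge in $L^1(\Omega_T)$. Testing \eqref{sum} and the equation for $v^\e$ with $\xi$ and letting $\e\to0$, we obtain \eqref{weak u} and \eqref{weak v}. The bounds of Lemma~\ref{lem v} pass to $v$.

\medskip
\noindent\textit{Second step: bounds on $u$.}
We test with a regularisation of $u$. For $h>0$, let $J:=(I-h\Delta)^{-1}$ be the resolvent of the Neumann Laplacian. It is a self-adjoint contraction of $L^2(\Omega)$, it preserves nonnegativity, and it tends strongly to $I$ as $h\to0$. In this step the constants do not depend on $h$ either.

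We multiply \eqref{sum} by $Ju^\e\ge0$. The time derivative gives $\frac12\frac d{dt}\int_\Omega u^\e Ju^\e$, and $f_a+f_b\le C-c(u^\e)^2$. Therefore
\[
c\int_{\Omega_T}(u^\e)^2Ju^\e-\int_{\Omega_T}m^\e\,\Delta Ju^\e
\le\frac12\|u^\init\|_{L^2(\Omega)}^2+C\int_{\Omega_T}Ju^\e\le C_T.
\]
For fixed $h$, the operator $\Delta J=(J-I)/h$ is bounded on $L^2(\Omega)$. With $z:=Ju$, the $L^2$ convergence of the first step and Fatou's lemma thus give
\begin{equation}\label{z}
c\int_{\Omega_T}u^2z-\int_{\Omega_T}M(u,v)\,\Delta z\le C_T.
\end{equation}
Since $M$ increases in its first variable, $M(u,v)-M(z,v)$ has the sign of $u-z=-h\Delta z$. Using this, then integrating by parts and applying \eqref{M}, we get for a.e.\ $t$
\begin{align*}
-\int_\Omega M(u,v)\Delta z&\ge-\int_\Omega M(z,v)\Delta z\\
&=\int_\Omega\big[\pa_uM(z,v)|\nabla z|^2+\pa_vM(z,v)\nabla v\cdot\nabla z\big]\\
&\ge\frac d2\int_\Omega|\nabla z|^2-C\int_\Omega|\nabla v|^2.
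\end{align*}
Hence \eqref{z} implies $\int_{\Omega_T}(u^2z+|\nabla z|^2)\le C_T$. As $h\to0$, we have $z\to u$ in $L^2(\Omega_T)$. Fatou's lemma gives $u\in L^3(\Omega_T)$, and weak compactness gives $|\nabla u|\in L^2(\Omega_T)$.

\medskip
\noindent\textit{Third step: regularity of $v$.}
The function $y=v-v_0$ is bounded. It is a very weak solution of the Neumann problem $\pa_ty-d_v\Delta y=f_v(u_b,v)$, $y(0)=0$, and $|f_v|\le C(1+u)\in L^3(\Omega_T)$. Very weak solutions of this linear problem are unique in $L^2(\Omega_T)$, as one sees by testing with a function of time multiplied by a Neumann eigenfunction. So $y$ is the solution in (T2), which proves \eqref{reg}. The statements about $v=y+v_0$ follow, because $v_0$ is smooth on $(0,+\infty)\times\bar\Omega$.
\end{proof}

\section{Concluding remarks and discussion}\label{sect discussion}
We have kept from \cite{BCDK} the overall plan of combining an entropy with the Aubin--Lions lemma, the maximum principle for $v^\e$, and the inversion \eqref{dist}. The saving comes from the inequality $D\le C|\nabla v|^2$, obtained by completing one square. It replaces the analysis of the Hessian of a two-variable entropy, the preliminary mass and $L^2$ estimates, and all bounds on $v^\e$ beyond Lemma~\ref{lem v}. Uniform integrability comes from the same identity \eqref{dH}, so the Sobolev interpolation and its three cases in $N$ disappear as well. The price is the resolvent estimate in the second step.

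Maximal regularity now enters only to prove the regularity statement (iii). This matters for rough data. The entropy estimate of \cite{BCDK} relies on maximal regularity for $v^\e$ up to $t=0$, which needs $v^\init\in H^1(\Omega)$ for the reason given in Remark~\ref{rmk}. Parts (i) and (ii) are proved here for every bounded $v^\init$. On the other hand, we bound $\nabla u_i^\e$ and $\e^{-1/2}Q$ in $L^1(\Omega_T)$, whereas \cite[Lemma~3.3]{BCDK} bounds them in $L^2(\Omega_T)$. Those intermediate bounds are not part of the theorem.

Both of our estimates have antecedents. Up to a function of $v$ alone, the density of $\mathcal H$ is formally the derivative at $p=1$ of the densities $\int_0^{u_a}A^{p-1}+\int_0^{u_b}B^{p-1}$ used in \cite{BC}. Bounds of the form \eqref{M} are the structural assumption of \cite{BDD}, where the limit system is solved directly for regular data. The gain of one power of $u$ from the logistic term is used in \cite{DT,BC}. Finally, pairing a monotone function with a resolvent is a classical device from the theory of monotone operators, see \cite{Brezis}.

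\end{document}
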